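\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Fix}{Fix}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{Non-realizability of compactly supported mapping class groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this note, we give a short proof of a theorem of Chen and He: if a surface contains a genus $3$ subsurface, then its compactly supported mapping class group cannot be realized by compactly supported homeomorphisms. Markovic's minimal decomposition theory is replaced by the contraction principle and an elementary lemma on fixed points in a disk. The proof shows that the obstruction already lies in the mapping class group of a genus $2$ subsurface.
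\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the generalized Nielsen realization problem for surfaces that need not be closed. All surfaces are connected and oriented. For a surface $X$, let $\Homeo^+(X)$ be its group of orientation preserving homeomorphisms and let $\Mod(X)$ be its mapping class group; the boundary, if there is one, is fixed pointwise. The problem is to decide whether the projection
\[
p_X:\Homeo^+(X)\to\Mod(X)
\]
has a \emph{section}, that is, a right inverse which is a homomorphism.

For \emph{closed} surfaces of genus $g\ge 2$, finite subgroups of the mapping class group lift, by Kerckhoff \cite{Ker}. The whole group does not. Morita \cite{Mor} showed this for $C^2$ diffeomorphisms in large genus, and Franks--Handel \cite{FH} for $C^1$ diffeomorphisms when $g\ge3$. For homeomorphisms it is due to Markovic \cite{Mar} when $g\ge6$ and to Markovic--\v{S}ari\'c \cite{MS} when $g\ge2$. These two papers rest on Markovic's theory of minimal decompositions, which Le Calvez \cite{LeC} later reworked. Chen--Salter \cite{CS} found an elementary proof for closed surfaces, using a mapping class of order $6$. Further references can be found in the survey \cite{MT}.

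For surfaces that are \emph{not closed}, the relevant groups are often torsion-free, and the argument of Chen--Salter is not available. Chen \cite{Chen} treated braid groups by using minimal decompositions to pass to a quotient surface, on which a Dehn twist acts trivially and its roots have finite order. Chen--He \cite{CH} applied this method to compactly supported mapping class groups. Here we prove their theorem without any decomposition theory.

\subsection{Statement of results}
Write $\Homeo_c^+(X)$ for the subgroup of $\Homeo^+(X)$ consisting of maps that are the identity off a compact set, and $\Mod_c(X)$ for its group of components.

\begin{thm}[{Chen--He \cite[Theorem 1.1]{CH}}]\label{main}
Let $X$ be a surface containing a subsurface of genus $3$. Then the projection $\Homeo_c^+(X)\to\Mod_c(X)$ has no section.
\end{thm}

Finitely many compactly supported maps have a common compact support, so Theorem \ref{main} reduces to the following statement about closed surfaces.

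\begin{thm}\label{genus2}
Let $S$ be a closed surface of genus at least $3$, and let $\Sigma\subset S$ be a compact subsurface of genus $2$ with one boundary component. There is no homomorphism $\rho:\Mod(\Sigma)\to\Homeo^+(S)$ such that, for every $f\in \Mod(\Sigma)$, the map $\rho(f)$ is homotopic to the extension of $f$ by the identity.
\end{thm}

Taking $\Sigma$ away from a marked point gives the non-realizability of $\Mod(S_{3,1})$, which is \cite[Theorem 1.2]{CH}. Extending homeomorphisms by the identity shows that $p_\Sigma$ has no section. The third theorem of \cite{CH}, on complements of Cantor sets, is independent of these and is not discussed here.

To prove Theorem \ref{genus2}, we lift a hypothetical realization to an action of the braid group $B_6$ on the universal cover of $S$. The center of $B_6$ is generated by $z=\alpha^6$, where $\alpha=\sigma_1\cdots\sigma_5$, and $\alpha$ has a fixed point $p$. The contraction principle gives a $z$-invariant function, and from it a $z$-invariant simply connected domain $V$ around $p$. A winding argument shows that $V$ contains the whole orbit of $p$. But $B_6$ contains deck transformations that move $p$ out of $V$.

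Several ingredients come from earlier work. The use of the centralizers of $\alpha^2$ and $\alpha^3$, and Lemma \ref{braid}, are due to Chen \cite{Chen}. Playing a fixed point in the universal cover against deck transformations is the strategy of Chen--Salter \cite{CS}. The invariant function is one coordinate of Franks' semiconjugacy \cite{Fra}, and controlling a Dehn twist through a commuting local Anosov map is Markovic's idea \cite{Mar}; see also \cite{LeC}. Filling in a domain and lifting to the cover of an annulus are standard devices in surface dynamics. The new step is to use Lemma \ref{disk} in place of the uniqueness of the fixed point of a periodic map of the plane. That lemma does not require finite order, so no quotient surface has to be built. Apart from textbook facts, which are stated where they are used, everything is proved below.

\subsection{Organization of the paper}
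Section \ref{sec_disk} contains two lemmas on the disk. Theorem \ref{genus2} is proved in Section \ref{sec_genus2}, and Theorem \ref{main} is deduced from it in Section \ref{sec_compact}.

\section{Fixed points of disk homeomorphisms}\label{sec_disk}
Let $\D$ be the open unit disk. We call a subset of $\D$ \emph{unbounded} if its closure meets $\partial\D$. Simply connected sets are understood to be connected.

\begin{lemma}\label{disk}
Let $\beta$ be an orientation preserving homeomorphism of $\overline\D$ with no fixed point on $\partial\D$, and let $n\ge1$. Let $V\subset\D$ be a simply connected open set such that $\beta^n(V)=V$ and $V\cap\Fix(\beta^n)$ is unbounded. If $V$ contains one fixed point of $\beta$, then it contains all of them.
\end{lemma}

\begin{proof}
Suppose that $\beta$ fixes $x\in V$ and $y\notin V$. Then $y\in\D$, and $\beta$ acts on the annulus $\overline\D\setminus\{y\}$. Let $\hat\beta$ be the lift to the universal cover of this annulus that fixes a lift $\hat x$ of $x$. As $\beta$ preserves orientation, $\hat\beta$ commutes with the deck group and is increasing on the boundary line.

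Since $V$ is simply connected, the component $\hat V$ of its preimage that contains $\hat x$ projects homeomorphically onto $V$. The map $\hat\beta^n$ preserves $\hat V$. So for each point of $V\cap\Fix(\beta^n)$, it fixes the lift in $\hat V$, and hence every lift. These points accumulate on $\partial\D$, so by continuity $\hat\beta^n$ fixes a point of the boundary line. A periodic point of an increasing map of a line is fixed. Thus $\beta$ has a fixed point on $\partial\D$, a contradiction.
\end{proof}

We will obtain $V$ by filling in the holes of a connected open set.

\begin{lemma}\label{fill}
Every nonempty connected open set $U\subset\D$ lies in a simply connected open set $V\subset\D$ such that:
\begin{enumerate}
\item every homeomorphism of $\D$ that preserves $U$ preserves $V$;
\item every unbounded connected subset of $\D\setminus U$ is disjoint from $V$.
\end{enumerate}
\end{lemma}

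\begin{proof}
In the sphere $\mathbb S^2=\D\cup\{\infty\}$, let $K$ be the component of $\mathbb S^2\setminus U$ containing $\infty$, and let $V$ be the component of $\mathbb S^2\setminus K$ containing $U$. Complementary components of a compact connected subset of the sphere are simply connected \cite[Chapter VI]{New}, so $V$ is simply connected. Property (1) is clear from the construction. A set as in (2) stays connected when $\infty$ is added to it, so it lies in $K$.
\end{proof}

\section{The proof of Theorem \ref{genus2}}\label{sec_genus2}
Throughout this section, we assume that a homomorphism $\rho$ as in Theorem \ref{genus2} exists.

\subsection{The braid group}
Let $\sigma_1,\dots,\sigma_5$ be the standard generators of $B_6$, and set
\[
\alpha=\sigma_1\sigma_2\sigma_3\sigma_4\sigma_5,\qquad z=\alpha^6,\qquad \sigma_6=\alpha\sigma_5\alpha^{-1}.
\]
Recall that $z$ is central and that $\alpha\sigma_i\alpha^{-1}=\sigma_{i+1}$ for $i\le4$. It follows that the last relation holds for all $i$ modulo $6$, and that $\sigma_i$ commutes with $\sigma_j$ unless $j\equiv i\pm1 \pmod 6$. The next proof condenses the computation in \cite[Section 2]{Chen}.

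\begin{lemma}[Chen]\label{braid}
The centralizers of $\alpha^2$ and $\alpha^3$ together generate $B_6$.
\end{lemma}

\begin{proof}
The subgroup $G$ that they generate contains $\alpha$ and $\sigma_1\sigma_3\sigma_5$, which commute with $\alpha^2$, and each $\sigma_i\sigma_{i+3}$, which commutes with $\alpha^3$. So it contains
\begin{align*}
u&=\alpha(\sigma_2\sigma_5)^{-1}(\sigma_1\sigma_4)^{-1}=(\sigma_1\sigma_2)\,\sigma_3\,(\sigma_1\sigma_2)^{-1},\\
v&=(\sigma_1\sigma_3\sigma_5)(\sigma_3\sigma_6)^{-1}(\sigma_2\sigma_5)=(\sigma_1\sigma_2)(\sigma_5\sigma_6^{-1}\sigma_5).
\end{align*}
Since $\sigma_5$ and $\sigma_6$ commute with $\sigma_3$, we get $\sigma_3=v^{-1}uv\in G$. Conjugating by powers of $\alpha$ gives every $\sigma_i$.
\end{proof}

\subsection{An action on the universal cover}
Let $c=\partial\Sigma$. Choose a chain of simple closed curves $c_1,\dots,c_5$ in the interior of $\Sigma$: consecutive curves cross once, and the other pairs are disjoint. A regular neighborhood of $c_1\cup\dots\cup c_4$ has a single boundary curve $c'$, which together with $c$ bounds an annulus $E\subset\Sigma$. The curve $c_5$ meets $E$ in one arc with both ends on $c'$, and this arc cuts a disk off $E$. Choose a base point $o$ inside that disk, and an arc $e\subset E$ from $o$ to $c$ that crosses $c_5$ once. Put $\pi=\pi_1(S,o)$.

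Sending $\sigma_i$ to the Dehn twist $T_{c_i}$, for $i\le5$, defines a homomorphism from $B_6$ to the mapping class group $\Mod(\Sigma,o)$ of $\Sigma$ with $o$ marked. Thus each $g\in B_6$ determines an automorphism $g_*$ of $\pi$ and, after forgetting $o$, a homeomorphism $\rho(g)$ of $S$.

Give $S$ a hyperbolic metric, so that its universal cover is $\D$ and $\pi$ is the deck group. The homeomorphism $\rho(g)$ induces the outer class of $g_*$, and $\pi$ has trivial center. Hence $\rho(g)$ has exactly one lift $\tilde g$ to $\D$ with
\[
\tilde g\,\eta\,\tilde g^{-1}=g_*(\eta)\qquad\text{for all }\eta\in\pi.
\]
By uniqueness, $g\mapsto\tilde g$ is a homomorphism. Any lift of a homeomorphism of a closed hyperbolic surface extends to a homeomorphism of $\overline\D$ \cite[Chapter 3]{CB}. So $B_6$ acts on $\overline\D$, preserving orientation. From now on we write $g$ for $\tilde g$.

Define $\gamma,\delta\in\pi$ as follows. The loop $\gamma$ follows $e$ to $c$, goes once around $c$, and returns along $e$. The loop $\delta$ follows $e$ as far as $c_5$, goes once around $c_5$, and returns along $e$. We orient $\delta$ so that $T_{c_5}^k(e)$ is homotopic, relative to its endpoints, to $\delta^k e$ for all $k\in\Z$. Then
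\[
\gamma_k:=\delta^k\gamma\delta^{-k}=(\sigma_5^k)_*(\gamma).
\]
Since $c$ is separating, each $\gamma_k$ is null-homologous. Since $S$ has genus at least $3$, the curve $c$ is essential and $\gamma\ne1$.

\begin{lemma}\label{action}
The action has the following properties:
\begin{enumerate}
\item $z_*$ fixes $\gamma$ and $\delta$, and acts trivially on $H_1(S)$;
\item for every $k\in\Z$, some element of $B_6$ acts as the deck transformation $\gamma_k$;
\item neither $\alpha^2$ nor $\alpha^3$ has a fixed point on $\partial\D$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the chain relations \cite[Proposition 4.12]{FM}. They say that $(T_{c_1}\cdots T_{c_4})^{10}=T_{c'}$, and that $(T_{c_1}\cdots T_{c_5})^6$ is the product of the twists about the two boundary curves of a regular neighborhood of $c_1\cup\dots\cup c_5$. One of these two curves is parallel to $c$. The other bounds a disk containing $o$, so its twist is trivial. Hence $z$ maps to $T_c$ in $\Mod(\Sigma,o)$.

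(1) The twist $T_c$ fixes the classes of all loops in $\Sigma$, and $c$ is separating.

(2) The braid $b=z(\sigma_1\sigma_2\sigma_3\sigma_4)^{-10}$ maps to $T_cT_{c'}^{-1}$. This class pushes $o$ once around the annulus $E$ \cite[Section 4.2]{FM}, so $b_*$ is conjugation by $\gamma^{\pm1}$. It becomes trivial in $\Mod(\Sigma)$, so $\rho(b)$ is the identity. Therefore $b$ acts as the deck transformation $\gamma^{\pm1}$, and $\sigma_5^kb\sigma_5^{-k}$ acts as $\gamma_k^{\pm1}$.

(3) Suppose that $\alpha^j$ fixes a point of $\partial\D$, where $j\in\{2,3\}$. As it preserves the orientation of this circle, all its periodic points there are fixed. By (1), its power $z$ commutes with $\delta$, and so fixes the attracting and repelling points of $\delta$. Hence $\alpha^j$ fixes them too, and $\alpha^{-j}\delta\alpha^j$ has the same axis as $\delta$. Now $\delta$ represents $c_5$, while $\alpha^{-j}\delta\alpha^j$ represents $c_{5-j}$ because $\alpha^{-j}\sigma_5\alpha^j=\sigma_{5-j}$. So $c_5$ and $c_{5-j}$ have the same geodesic representative. This is impossible, since $c_{4-j}$ crosses $c_{5-j}$ once and is disjoint from $c_5$.
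\end{proof}

\subsection{An invariant function}

\begin{lemma}\label{function}
There are a homomorphism $\omega:\pi\to\R$ with $\omega(\delta)\neq0$ and a continuous function $h:\D\to\R$ such that
\[
h\circ z=h\qquad\text{and}\qquad h\circ\eta=h+\omega(\eta)\quad\text{for all }\eta\in\pi.
\]
\end{lemma}

\begin{proof}
Let $A=\sigma_4\sigma_5^{-1}$, and let $\omega_i:\pi\to\Z$ be algebraic intersection number with $c_i$. For suitable orientations of $c_4$ and $c_5$, we have $\omega_4\circ A_*=\omega_4+\omega_5$ and $\omega_5\circ A_*=\omega_4+2\omega_5$. Put $\omega=\omega_4+\frac{1+\sqrt5}{2}\,\omega_5$. Then $\omega(\delta)=\pm1$, and $\omega\circ A_*=\lambda\omega$ with $\lambda=\frac{3+\sqrt5}{2}>1$.

Let $\mathcal F$ be the set of continuous $f:\D\to\R$ with $f\circ\eta=f+\omega(\eta)$ for all $\eta\in\pi$. It is nonempty: take a primitive of the lift of a closed $1$-form representing $\omega$. The difference of two members of $\mathcal F$ descends to the compact surface $S$, so $\mathcal F$ is a complete metric space for the uniform distance. The map
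\[
f\longmapsto\lambda^{-1}f\circ A
\]
sends $\mathcal F$ to itself and multiplies distances by $\lambda^{-1}$. It therefore has a unique fixed point $h$. By Lemma \ref{action}(1), $h\circ z$ lies in $\mathcal F$, and it is also a fixed point because $z$ commutes with $A$. Hence $h\circ z=h$.
\end{proof}

\subsection{The contradiction}

\begin{proof}[Proof of Theorem \ref{genus2}]
By Brouwer's theorem, $\alpha$ fixes a point $p\in\overline\D$, and $p\in\D$ by Lemma \ref{action}(3). Choose $R$ such that $|h|<R$ along some path from $p$ to $\gamma p$. Let $U$ be the component of the open set $\{|h|<R\}$ that contains this path. Both $z$ and $\gamma$ preserve $h$, and they send $p$ into $U$, so they preserve $U$. The points $\gamma^np$ lie in $U$, are fixed by $z$, and tend to $\partial\D$. Let $V\supset U$ be given by Lemma \ref{fill}. Then $V$ is simply connected, $zV=V$, and $V\cap\Fix(z)$ is unbounded.

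We claim that $gp\in V$ for all $g\in B_6$. Suppose that $gp\in V$, and that $s\in B_6$ commutes with $\alpha^j$, where $j\in\{2,3\}$. The map $\beta=g\alpha^jg^{-1}$ fixes both $gp$ and $gsp$. It satisfies $\beta^{6/j}=z$, and it has no fixed point on $\partial\D$ by Lemma \ref{action}(3). So $gsp\in V$ by Lemma \ref{disk}. Since $p\in V$, and such elements $s$ generate $B_6$ by Lemma \ref{braid}, the claim follows by induction on word length.

By the claim and Lemma \ref{action}(2), $\gamma_kp\in V$ for every $k$. As $\gamma_k$ preserves $h$, the set $\gamma_kU$ is an unbounded component of $\{|h|<R\}$. It meets $V$, so it meets $U$ by Lemma \ref{fill}(2), and thus $\gamma_kU=U$. In other words,
\[
\delta^{-k}U\text{ is invariant under }\gamma\text{ for every }k\in\Z.
\]

Choose a separating simple closed geodesic that crosses the geodesic representative of $c$. For instance, take the class of $T_d(c)$, where $d$ is any simple closed curve that intersects $c$ essentially. Some lift $\ell\subset\D$ of this geodesic crosses the axis of $\gamma$. A null-homologous deck transformation acts cocompactly on $\ell$, so $h$ is bounded on $\ell$. Each $\delta^{-k}U$ is connected and $\gamma$-invariant, so it accumulates at both ends of the axis of $\gamma$, and hence it meets $\ell$. But $|h+k\,\omega(\delta)|<R$ on $\delta^{-k}U$, and $\omega(\delta)\ne0$. For large $k$ this is a contradiction.
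\end{proof}

\section{Realization of compactly supported mapping class groups}\label{sec_compact}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that there is a section. Choose a compact subsurface $\Sigma$ of genus $2$ with one boundary component in the interior of $X$. Composing the section with the natural map $\Mod(\Sigma)\to\Mod_c(X)$ gives a homomorphism $\rho:\Mod(\Sigma)\to\Homeo_c^+(X)$ such that $\rho(f)$ is homotopic in $X$ to the extension of $f$ by the identity.

The group $\Mod(\Sigma)$ is finitely generated \cite[Chapter 4]{FM}. So there is a compact subsurface $Y\subset X$ of genus at least $3$, containing $\Sigma$ in its interior, outside of which every $\rho(f)$ is the identity. If a component of $X\setminus Y$ is adjacent to two boundary circles of $Y$, enlarge $Y$ by a band joining them. This lowers the number of boundary circles, so we may assume that every component of $X\setminus Y$ is adjacent to just one.

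Collapse each boundary circle of $Y$, together with the components of $X\setminus Y$ adjacent to it, to a point. We obtain a closed surface $S\supset\Sigma$ of genus at least $3$, and a continuous map $q:X\to S$ that is surjective on fundamental groups. Each $F\in\Homeo^+(X)$ supported in $Y$ induces $\bar F\in\Homeo^+(S)$ with $q\circ F=\bar F\circ q$, and $F\mapsto\bar F$ is a homomorphism. If two such maps $F$ and $F'$ are homotopic in $X$, then $\bar F\circ q$ and $\bar F'\circ q$ are homotopic. Hence $\bar F$ and $\bar F'$ induce the same outer automorphism of $\pi_1(S)$, and they are homotopic because $S$ is aspherical. Thus $f\mapsto\overline{\rho(f)}$ is a homomorphism of the kind excluded by Theorem \ref{genus2}.
\end{proof}

\end{document}
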